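\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist{itemsep=1pt,topsep=3pt}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\N}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CN}{N^{\cap}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}

\title{An optimal Blow-up Lemma for arrangeable graphs\\
and its extension to degenerate graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
B\"ottcher, Kohayakawa, Taraz and W\"urfl proved the Blow-up Lemma for
arrangeable graphs of maximum degree $\sqrt n/\log n$. We prove it for maximum
degree $c\sqrt n$, which is best possible up to the constant~$c$. Even degree
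$cn/\log n$ is allowed if all balls of radius two have at most $cn$ vertices.

We then ask whether arrangeability can be weakened to degeneracy. In general it
cannot: the lemma fails for $2$-degenerate graphs whose maximum degree grows
arbitrarily slowly. However, it holds for spanning degenerate graphs of
bandwidth $cn$ and maximum degree $cn/\log n$, and for all almost spanning
degenerate graphs of maximum degree $cn$. As an application we obtain the
Bandwidth Theorem for degenerate graphs of maximum degree $cn/\log n$, which
answers two questions of B\"ottcher, Taraz and W\"urfl. All these degree bounds
have the optimal order.
\end{abstract}

\section{Introduction}

The Blow-up Lemma of Koml\'os, S\'ark\"ozy and Szemer\'edi~\cite{KSS97} says that
super-regular pairs are as good as complete bipartite graphs for embedding
spanning graphs of bounded degree. It underlies many minimum degree conditions
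for spanning subgraphs, such as the Bandwidth Theorem~\cite{BST}. It is natural
to ask how large the degrees may be if the embedded graph is sparse in some
other sense.

B\"ottcher, Kohayakawa, Taraz and W\"urfl~\cite{BKTW} studied this for
arrangeable graphs, a class that contains all planar graphs. They proved the
lemma for maximum degree $\sqrt n/\log n$ and showed that it fails for certain
trees of maximum degree $\sqrt n+1$. For the wider class of degenerate graphs,
Lee~\cite{LeeBW} obtained an almost spanning version under the assumption that
the bandwidth is at most $n^{1-\Omega(1)}$. The blow-up lemma for degenerate
graphs in~\cite{ABHKP} is designed for sparse hosts and keeps the maximum degree
bounded. Two questions remain. What is the right degree bound for arrangeable
graphs? And does the lemma hold for degenerate graphs? We answer both.

\paragraph{Blow-up Lemmas.}
Given an ordering $\prec$ of the vertices of a graph $H$, the \emph{predecessors}
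$N^-(y)$ of a vertex $y$ are its earlier neighbours, and its \emph{successors}
$N^+(y)$ are its later neighbours. The ordering is \emph{$a$-degenerate} if every
vertex has at most $a$ predecessors. It is \emph{$a$-arrangeable}~\cite{CS} if for
every $y$ at most $a$ vertices $z\preceq y$ are adjacent to a successor of~$y$.
Arrangeable orderings are degenerate with the same parameter. A graph is
$a$-degenerate or $a$-arrangeable if it has such an ordering. It has
\emph{bandwidth} at most $b$ if, in some ordering, the positions of adjacent
vertices differ by at most~$b$.

The density of a pair $(A,B)$ of disjoint vertex sets is $e(A,B)/(|A||B|)$. The
pair is \emph{$(\eps,\delta)$-regular} if its density is at least $\delta$ and
changes by at most $\eps$ on passing to any subsets of sizes at least $\eps|A|$
and $\eps|B|$. It is \emph{$(\eps,\delta)$-super-regular} if, in addition, every
vertex is adjacent to at least a $\delta$-fraction of the other side. An
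\emph{$(a,\eps,\delta,m)$-system} with $r$ clusters consists of
\begin{itemize}
\item a graph $R$ on $[r]$ with $\Delta(R)\le a$;
\item a graph $G$ partitioned into \emph{clusters} $V_1,\dots,V_r$ with
  $m\le|V_i|\le am$, such that $(V_i,V_j)$ is $(\eps,\delta)$-regular for all
  $ij\in E(R)$;
\item an $a$-degenerate graph $H$ partitioned into \emph{classes} $X_1,\dots,X_r$
  with $|X_i|=|V_i|$, such that every edge joins $X_i$ and $X_j$ for some
  $ij\in E(R)$.
\end{itemize}
The system is \emph{super-regular on} $R'\subseteq R$ if $(V_i,V_j)$ is
$(\eps,\delta)$-super-regular for all $ij\in E(R')$, and simply
\emph{super-regular} if this holds with $R'=R$. An \emph{embedding} is an
injective homomorphism $\phi\colon H\to G$ with $\phi(X_i)=V_i$ for all~$i$. We
write $n=|V(G)|$, so $n=\Theta(m)$ when $a$ and $r$ are fixed.

Our first result removes the logarithmic factor from the main theorem
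of~\cite{BKTW}.

\begin{thm}[Arrangeable Blow-up Lemma, optimal version]\label{thm:arr}
For all $a\in\N$ and $\delta>0$ there are $\eps,\xi>0$ such that the following
holds for every $r$ and all sufficiently large~$m$. A super-regular
$(a,\eps,\delta,m)$-system with $r$ clusters has an embedding if $H$ is
$a$-arrangeable and $\Delta(H)\le\xi\sqrt m$. More generally, it has one if $H$ is
$a$-arrangeable, $\Delta(H)\le\xi m/\log m$, and every ball of radius two in $H$
has at most $\xi m$ vertices.
\end{thm}

The corresponding statement for degenerate graphs is false, however slowly the
degree bound tends to infinity.

\begin{thm}\label{thm:false}
For every $\eps>0$ there is $\Delta$ such that for infinitely many $n$ there are
an $(\eps,1/2)$-super-regular pair with $n$ vertices on each side, and a
$2$-degenerate spanning subgraph of $K_{n,n}$ with maximum degree $\Delta$ that
is not contained in this pair.
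\end{thm}

The counterexample is a strong expander and it is spanning. Both features
matter, as the next two theorems show.

\begin{thm}[Degenerate Blow-up Lemma]\label{thm:deg}
For all $a\in\N$ and $\delta>0$ there are $\eps,\xi>0$ such that the following
holds for every $r$ and all sufficiently large~$m$. A super-regular
$(a,\eps,\delta,m)$-system with $r$ clusters has an embedding if $H$ has
bandwidth at most $\xi m$ and $\Delta(H)\le\xi m/\log m$.
\end{thm}

\begin{thm}[Degenerate Blow-up Lemma, almost spanning version]\label{thm:almost}
For all $a\in\N$ and $\delta>0$ there are $\eps,\xi>0$ such that the following
holds for every $r$ and all sufficiently large~$m$. An $(a,\eps,\delta,m)$-system
with $r$ clusters has an embedding if $\Delta(H)\le\xi m$ and every class $X_i$
contains at least $m/a$ isolated vertices.
\end{thm}

Lee~\cite{LeeBW} suggested that the bandwidth condition in his almost spanning
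theorem might be replaced by a linear bound on the maximum degree.
Theorem~\ref{thm:almost} confirms this for regular pairs. (His theorem needs only
lower bounds on densities, and its $\eps$ does not depend on the degeneracy, so
it is not a special case of ours.)

Theorems~\ref{thm:arr}, \ref{thm:deg} and~\ref{thm:almost} are instances of one
statement. It allows image restrictions and, as in~\cite{BTW,ABHKP}, it needs
super-regularity only for some of the pairs.

\begin{thm}[Blow-up Lemma, full version]\label{thm:full}
For all $a\in\N$ and $\delta>0$ there are $\eps,\alpha,\xi>0$ such that the
following holds for every $r$ and all sufficiently large~$m$. Consider
\begin{enumerate}[label=\textup{(\alph*)}]
\item an $(a,\eps,\delta,m)$-system with $r$ clusters and $\Delta(H)\le\xi m$ that
  is super-regular on $R'\subseteq R$;
\item sets $I(x)\subseteq V_i$ with $|I(x)|\ge\delta|V_i|$ for $x\in X_i$, such
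  that in each class $X_i$ at most $a$ different sets occur and at most
  $\alpha m$ vertices are \emph{restricted}, that is, have $I(x)\ne V_i$;
\item a set $L\subseteq V(H)$ with $|L\cap X_i|\ge m/a$ for all $i$, in which no
  vertex of $H$ has more than $\xi m/\log m$ neighbours, such that every
  $x\in L\cap X_i$ has degree at most $a$, is neither restricted nor adjacent to
  a restricted vertex, and has neighbours only in classes $X_j$ with
  $ij\in E(R')$.
\end{enumerate}
Suppose that one of the following holds.
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item $H$ is $a$-arrangeable, and every ball of radius two in $H$ contains at
  most $\xi m$ vertices of~$L$.
\item $V(H)$ can be partitioned into \emph{zones} of size at most $\xi m$, each of
  which sends edges to at most $a$ other zones.
\item All neighbours of vertices of $L$ have degree at most~$a$.
\end{enumerate}
Then there is an embedding $\phi$ with $\phi(x)\in I(x)$ for all $x\in V(H)$.
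\end{thm}

Case (H1) contains the full version of the Arrangeable Blow-up Lemma
\cite[Theorem~4]{BKTW}, with the same order of quantifiers; see
Section~\ref{sec:deduce}.

\paragraph{Applications.}
B\"ottcher, Taraz and W\"urfl~\cite{BTW} extended the Bandwidth Theorem to
arrangeable graphs of maximum degree $\sqrt n/\log n$. In their concluding
remarks they raised the problems of improving this bound to $o(n/\log n)$ and of
treating degenerate graphs. We solve both at once.

\begin{thm}[Degenerate Bandwidth Theorem]\label{thm:bw}
For all $a,\chi\in\N$ and $\gamma>0$ there is $\beta>0$ such that the following
holds for all sufficiently large~$n$. Every $n$-vertex graph $G$ with minimum
degree at least $(1-1/\chi+\gamma)n$ contains every $a$-degenerate
$\chi$-colourable $n$-vertex graph $H$ with bandwidth at most $\beta n$ and
$\Delta(H)\le\beta n/\log n$.
\end{thm}

In particular $G$ contains $\lfloor n/|V(F)|\rfloor$ disjoint copies of any
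$a$-degenerate $\chi$-colourable graph $F$ with $|V(F)|\le\beta n$ and
$\Delta(F)\le\beta n/\log n$. This strengthens \cite[Theorem~7]{BKTW}.
Theorem~\ref{thm:bw} also extends Lee's bandwidth theorem~\cite{LeeBW}, which
concerns almost spanning degenerate graphs of bandwidth $n^{1-\Omega(1)}$.

\paragraph{Methods.}
As in~\cite{KSS97,BKTW}, a randomised greedy algorithm embeds everything except
an independent set of buffer vertices, and Hall's theorem finishes the
embedding. From~\cite{BKTW} we also take the idea of reserving a small part of
each cluster for vertices that need special care.

The logarithm in~\cite{BKTW} is lost in a union bound. For every vertex $v$ of
$G$ one needs that many candidate sets meet $N(v)$ substantially, and this is
proved for each $v$ separately. We show instead that the candidate sets are
almost orthogonal on average. Then \emph{every} set meets almost all of them in
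the expected proportion. This is the co-degree argument of~\cite{RR,BKTW}, now
applied also to the neighbours of buffer vertices.

For degenerate graphs we first embed a small core containing all vertices of
large degree. It goes into the common neighbourhoods of some auxiliary vertices,
which we call anchors. This is dependent random choice~\cite{KS,FS}. The layering
of $H$, the use of negative moments of common neighbourhoods, the comparison with
a uniformly random map, and the treatment of half-used candidate sets come from
Lee's proof of the Burr--Erd\H os conjecture~\cite{LeeBE}. Varying the dependent
random choice along $H$ is an idea from~\cite{LeeBW}. What we add is a rule that
forbids, in each step, the few images that would increase certain conditional
expectations too much. With this rule both the moment bound and the
orthogonality hold in \emph{every} run of the algorithm. This is why $\eps$ does
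not depend on~$r$, and it gives a short proof of injectivity.

\paragraph{Structure.}
Section~\ref{sec:prelim} collects tools. Section~\ref{sec:almost} defines and
analyses the algorithm, and Section~\ref{sec:span} completes the proofs of the
Blow-up Lemmas. Section~\ref{sec:opt} proves Theorem~\ref{thm:false} and
discusses the degree bounds. Theorem~\ref{thm:bw} is proved in
Section~\ref{sec:app}.

\section{Notation and preliminaries}\label{sec:prelim}

Logarithms are natural. In this section and the next two we work in the setting
of Theorem~\ref{thm:full}, with $\delta\le1$, and we fix one of (H1)--(H3) that
holds. We write $i\sim j$ for $ij\in E(R)$ and put
\[
  d=4a^3,\qquad b=\lceil m/d\rceil .
\]
The \emph{volume} of $U\subseteq V_i$ is $\|U\|=|U|/|V_i|$. For functions on a
cluster, $\langle g,h\rangle$ is the average of $gh$.

\subsection{Degeneracy and arrangeability}

Let $U\subseteq V(H)$ have at most $u$ vertices in each class. The edges of $H[U]$
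that meet $X_i$ lie within $a+1$ classes, so by degeneracy
\begin{equation}\label{eq:edges}
  \text{at most $a(a+1)u\le 2a^2u$ edges of $H[U]$ meet $X_i$.}
\end{equation}
In particular, at most $m/2$ vertices of $X_i$ have degree greater than $4a^3$.

Given an ordering, we call $y$ an \emph{ancestor} of $x$ if there is an increasing
path from $y$ to $x$. Every vertex is its own ancestor. A set is \emph{closed} if
it contains all ancestors of its elements. The next lemma combines the stable
endings of~\cite{BKTW} with the layering of~\cite{LeeBE}.

\begin{lem}\label{lem:order}
For every $\eta\in(0,1)$ there is $D=D(a,\eta)$ such that $H$ has an ordering, a
set $B\subseteq L$ of \emph{buffer vertices} and a \emph{core} $S\subseteq V(H)$
with the following properties.
\begin{enumerate}[label=\textup{(O\arabic*)}]
\item Every vertex has at most $d$ predecessors.
\item $|B\cap X_i|=b$ for all $i$, and no vertex of $B$ has a successor.
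\item $S$ is closed, $|S\cap X_i|\le\eta m$ for all $i$, and all vertices of $S$
  have degree greater than~$a$.
\item Under \textup{(H1)}, $S$ is empty and the ordering is $D$-arrangeable.
  Under \textup{(H2)} or \textup{(H3)}, all vertices outside $S$ have degree at
  most $D$, and increasing paths in $H-S$ have at most $D$ vertices.
\end{enumerate}
\end{lem}

\begin{proof}
Choose an independent set $B\subseteq L$ class by class. Earlier choices rule out
at most $a^2b$ vertices of $X_i$, and $(a^2+1)b\le m/a$, so we can take $b$
vertices from each class.

Under (H1), move $B$ to the end of an $a$-arrangeable ordering and let
$S=\emptyset$. No vertex moves in front of a vertex $y\notin B$. The new
successors of $y$ are old predecessors in $B$, and these have at most $a^2$
neighbours in total. So the new ordering is $(a+a^2)$-arrangeable, and
(O1)--(O3) are clear.

Otherwise let $U_0=V(H)$, and let $U_{k+1}$ consist of the vertices of $U_k$ with
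more than $d$ neighbours in $U_k$. By~\eqref{eq:edges}, the quantity
$\max_i|U_k\cap X_i|$ at least halves in each step. Note that
$B\subseteq U_0\setminus U_1$. Split each set $U_k\setminus(U_{k+1}\cup B)$ into
$d+1$ independent sets. List these sets by decreasing $k$, and put $B$ last. This
gives (O1) and (O2), and all $U_k$ are closed.

Fix $k\ge1$ with $2^{-k}a\le\eta/2$. Increasing paths outside $U_k$ have at most
$\ell=k(d+1)+1$ vertices. Let $D=\lceil2d(ad)^\ell/\eta\rceil$, and let $S$ consist
of $U_k$ and all ancestors of vertices of degree greater than~$D$.
By~\eqref{eq:edges} each class has at most $dm/D$ vertices of such degree. A set
with at most $u$ vertices per class has at most $adu$ predecessors per class.
Hence $|(S\setminus U_k)\cap X_i|\le(ad)^\ell dm/D\le\eta m/2$. Finally
$S\subseteq U_1$, because $U_1$ is closed and contains all vertices of degree
greater than~$d$. Now (O3) and (O4) follow.
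\end{proof}

\subsection{Regularity}

Let $i\sim j$, let $\eps\le\delta/2$ and let $U\subseteq V_j$ with $\|U\|\ge\eps$.
It is immediate from the definition of regularity that
\begin{equation}\label{eq:typical}
  \big\|\{v\in V_i:\ |N(v)\cap U|<\tfrac\delta2|U|\}\big\|\le\eps .
\end{equation}

\begin{lem}\label{lem:reg}
Let $i_1,\dots,i_k\sim j$, and let $p_l$ be the density of $(V_{i_l},V_j)$. Choose
$u_l\in V_{i_l}$ independently and uniformly, and let
$g=\prod_l\one_{N(u_l)}-\prod_lp_l$, a function on $V_j$. Then
$\EE|\langle g,h\rangle|\le4k\eps$ for every fixed $h\colon V_j\to[-1,1]$.
\end{lem}

\begin{proof}
Let $k=1$. The expectation equals the average of
$\theta(u)h(v)(\one_{uv\in E(G)}-p_1)$ over $(u,v)\in V_{i_1}\times V_j$, for
suitable signs $\theta(u)$. By linearity we may assume that $h$ also takes values
$\pm1$. The average then splits into four rectangles, each contributing at most
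$\eps$ in absolute value. For general $k$, write
\[
  g=\sum_{l}\big(\one_{N(u_l)}-p_l\big)\prod_{l'<l}\one_{N(u_{l'})}\prod_{l'>l}p_{l'}
\]
and apply the case $k=1$ to each term, conditioning on $u_1,\dots,u_{l-1}$.
\end{proof}

\subsection{A Chernoff type bound}

\begin{lem}\label{lem:chernoff}
Let $Y_1,\dots,Y_N\in[0,1]$ be random variables adapted to a filtration
$(\mathcal G_k)$. Put $Y=\sum_kY_k$ and
$\Lambda=\sum_k\EE[Y_k\mid\mathcal G_{k-1}]$. Then for all $u\ge0$,
\[
  \PP[Y\ge2\Lambda+u]\le e^{-u/2}\qquad\text{and}\qquad
  \PP[Y\le\Lambda/2-u]\le e^{-u}.
\]
\end{lem}

\begin{proof}
By convexity,
$\EE[e^{\theta Y_k}\mid\mathcal G_{k-1}]\le
\exp\big((e^\theta-1)\EE[Y_k\mid\mathcal G_{k-1}]\big)$ for all real $\theta$.
Hence $\EE\exp(\theta Y-(e^\theta-1)\Lambda)\le1$. Apply Markov's inequality with
$\theta=1/2$ and with $\theta=-1$.
\end{proof}

\section{An almost spanning embedding}\label{sec:almost}

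In this section we embed a subgraph of $H$ that contains $H-B$.

\subsection{Constants}

The following constants depend only on $a$ and $\delta$:
\[
  s=6d^2,\quad \sigma=\frac{\delta}{4ad},\quad
  \gamma=\sigma\Big(\frac\delta2\Big)^s,\quad
  K=\frac{4(d+1)^{a+1}}{\gamma^3},\quad M=4d^4K^{2s+2}.
\]
Choose $\eta\ll1/M$, let $\alpha=\eta$, and let $D$ be given by
Lemma~\ref{lem:order}. Then choose
\[
  \eps,\xi\ll\zeta\ll 1/D,\eta .
\]
Here $\ll$ means ``sufficiently small in terms of''. None of these constants
depends on~$r$. Finally, $m$ is large in terms of all of them and of~$r$.

\subsection{Preparations}

\paragraph{Preparing $G$.}
Fix a \emph{reserve} $V_i^*\subseteq V_i$ of size $\lfloor m/(2d)\rfloor$ in each
cluster, and put $J(x)=I(x)\cap V_i^*$ for $x\in X_i$. By concentration of the
hypergeometric distribution, a random choice ensures that
\begin{equation}\label{eq:reserve}
  \|J(x)\|\ge\sigma\ \text{ for all }x,\qquad
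  \|N(v)\cap V_j^*\|\ge\sigma\ \text{ for all } v\in V_i \text{ and } ij\in E(R').
\end{equation}

\paragraph{Preparing $H$.}
Fix the ordering and the sets $B$ and $S$ from Lemma~\ref{lem:order}. For each $i$
choose $\lceil\eta m\rceil$ vertices of $B\cap X_i$ that all have the same degree.
Call this set $B_i^*$, and let $B^*=\bigcup_iB_i^*$. Define weights, from the last
vertex to the first, by
\[
  w(y)=1+\frac1{2ad}\sum_{x\in N^+(y)}w(x).
\]
By (O1), the total weight of a class satisfies
$w(X_j)\le am+\frac12\max_iw(X_i)$. Hence
\begin{equation}\label{eq:weight}
  w(X_j)\le2am\qquad\text{for all }j.
\end{equation}

\paragraph{Anchors.}
Under (H1) or (H3), regard $V(H)$ as a single zone. The \emph{type} of $x\in X_i$
consists of $i$, the set $I(x)$ and the zone of~$x$. Two types are \emph{adjacent}
if some edge of $H$ joins vertices of these types. No type is adjacent to itself,
and each is adjacent to at most $a\cdot a\cdot(a+1)\le d$ others.

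For each type $\tau$ create a set $T_\tau$ of $2d$ new vertices, the
\emph{anchors} of $\tau$. They belong to the same cluster as the vertices of type
$\tau$. Let $A_\tau$ be the union of the sets $T_{\tau'}$ over all $\tau'$ adjacent
to $\tau$. If $x$ has type $\tau$, we write $T(x)=T_\tau$, $A(x)=A_\tau$ and
$J_\tau=J(x)$.

We shall build a map $\phi$ that sends anchors and vertices of $H$ to their
clusters, one at a time. A vertex of $G$ is \emph{used} if it is the image of a
vertex of $H$; images of anchors do not count. For a set $Q$ of mapped vertices,
$\CN(Q)$ denotes the set of common neighbours of $\phi(Q)$, with
$\CN(\emptyset)=V(G)$.

\paragraph{Lists.}
For $y\in V(H)$ let $Q(y)=N^-(y)\cup A(y)$ if $y\in S$, and $Q(y)=N^-(y)$
otherwise. For $j\in[r]$ let $\cQ_j$ be the list, with repetitions, consisting of
\begin{itemize}
\item the set $N^-(x)$ for every $x\in X_j$, and
\item the set $Q(y)$ for every edge $xy$ with $x\in B^*$ and $y\in X_j$.
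\end{itemize}
Then $|\cQ_j|\le2am$. Each member has at most $d+2d^2\le s/2$ elements. These lie
outside $B$ and belong to clusters $V_i$ with $i\sim j$.

\begin{lem}\label{lem:mult}
Every anchor and every vertex of $H$ lies in at most $2d\xi m$ members
of~$\cQ_j$.
\end{lem}

\begin{proof}
A given $z$ lies in at most $\Delta(H)\le\xi m$ members of the first kind. We count
the edges $xy$ with $x\in B^*$ and $z\in Q(y)$.

Under (H1) we have $S=\emptyset$, so $z$ is a vertex of $H$ within distance two of
$x$. This leaves at most $\xi m$ choices for $x$ and then at most $a$ for~$y$.
Under (H3) we have $y\notin S$ by (O3), so $y$ is a neighbour of $z$. This leaves
at most $\xi m$ choices for $y$ and then at most $a$ for~$x$. Under (H2), the zone
of $x$ is reached in at most two steps from the zone of $z$, or from the zone of
its type if $z$ is an anchor. This leaves at most $a(a+1)^2\xi m\le d\xi m$ edges.
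\end{proof}

\subsection{Tests and admissible vertices}

A \emph{test} is a non-negative function $f$ of the images of a specified set
$\supp f$ of anchors and vertices of~$H$. For a partial map $\phi$, let $f[\phi]$ be
the expectation of $f$ when the unmapped elements of $\supp f$ are sent
independently to uniformly random vertices of their clusters. If $y\in\supp f$ is
about to be mapped, the \emph{gain} of a possible image $v$ is
\[
  \rho_f(y,v)=f[\phi\cup\{y\mapsto v\}]\,/\,f[\phi],
\]
where $0/0=1$. Its average over all $v$ in the cluster of $y$ is~$1$. We write
$\rho_f(y)$ for the gain of the image actually chosen. Once all of $\supp f$ has
been mapped,
\begin{equation}\label{eq:gain}
  f[\phi]=f[\emptyset]\prod_{y\in\supp f}\rho_f(y).
\end{equation}
We use two kinds of tests.

\emph{Orthogonality tests.} For $Q\in\cQ_j$, let $p_Q\ge\delta^s$ be the product,
over $y\in Q$, of the density between the cluster of $y$ and $V_j$. Let
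$g_Q=\one_{\CN(Q)}-p_Q$, a function from $V_j$ to $[-1,1]$. The family $\cF_j$
contains, for every ordered pair of disjoint members $Q,Q'$ of $\cQ_j$, the test
$|\langle g_Q,g_{Q'}\rangle|$ with support $Q\cup Q'$. Conditioning on the images of
$Q'$ and applying Lemma~\ref{lem:reg}, we get
\begin{equation}\label{eq:f0}
  f[\emptyset]\le4s\eps\qquad\text{for all }f\in\cF_j.
\end{equation}

\emph{Moment tests.} For $x\in V(H)$ let
\[
  C(x)=J(x)\cap\CN\big(A(x)\cup N^-(x)\big),\qquad
  h_x=\begin{cases}\|C(x)\|^{-2d}&\text{if }\phi(T(x))\subseteq C(x),\\
  0&\text{otherwise.}\end{cases}
\]
The support of $h_x$ is $T(x)\cup A(x)\cup N^-(x)$, and it has at most $s$
elements. The set $C(x)$ does not depend on the images of $T(x)$, and $2d$ uniform
vertices all fall into it with probability $\|C(x)\|^{2d}$. Therefore
\begin{equation}\label{eq:h0}
  h_x[\emptyset]\le1 .
\end{equation}

Just before $y$ is mapped, the algorithm gives it a \emph{level} $q(y)\ge1$. A
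vertex $v$ in the cluster of $y$ is \emph{admissible} if the following hold for
all $j\in[r]$.
\begin{enumerate}[label=(A\arabic*)]
\item The average of $\rho_f(y,v)$ over the tests $f\in\cF_j$ with $y\in\supp f$
  is at most $Kq(y)$, if there are such tests.
\item If $y\in V(H)$, then
  $\sum_{x\in N^+(y)\cap X_j}w(x)\rho_{h_x}(y,v)\le
  Kq(y)\sum_{x\in N^+(y)\cap X_j}w(x)$.
\item If $y$ is an anchor, then $\rho_{h_x}(y,v)\le K$ whenever $y\in\supp h_x$.
\end{enumerate}
Anchors will have level $1$ and will be mapped before all vertices of~$H$.

\begin{lem}\label{lem:adm}
The inadmissible vertices for $y$ form a set of volume at most
$\gamma^3/(2q(y))$.
\end{lem}

\begin{proof}
By Markov's inequality, each single inequality above fails on a set of volume at
most $1/(Kq(y))$. Each of (A1) and (A2) is non-trivial for at most $a$ values
of~$j$. While only anchors are mapped, $h_x[\phi]$ depends on $x$ only through its
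type and the numbers of its predecessors in the at most $a$ neighbouring classes.
An anchor lies in $\supp h_x$ for at most $d+1$ types of~$x$. So (A3) consists of
at most $(d+1)^{a+1}$ different inequalities. In total there are at most
$2(d+1)^{a+1}=\gamma^3K/2$.
\end{proof}

\subsection{The randomised greedy algorithm}

The \emph{pool} of an unmapped vertex $x\in V(H)$ is the set $P(x)$ of vertices of
$J(x)$ that are adjacent to the images of all currently mapped predecessors
of~$x$. We call $x$ \emph{thin} if $\|P(x)\|<\gamma$. All choices not declared to
be random are made by a fixed rule. All levels not specified are~$1$, including
those of vertices that the algorithm leaves unmapped.

\medskip\noindent\textsc{Stage 1: the anchors.}
Go through the anchors in any order. The pool of an unmapped anchor $z\in T_\tau$
is the set of vertices of $J_\tau$ adjacent to the images of all mapped anchors in
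$A_\tau$. Map $z$ to an admissible vertex of its pool that is adjacent to at least
a $\delta/2$-fraction of the pool of every unmapped anchor in $A_\tau$.

\medskip\noindent\textsc{Stage 2: the core and the thin vertices.}
As long as some unmapped vertex $x\in V(H)$ lies in $S$ or is thin, let $y$ be the
first unmapped ancestor of $x$, and set $q(y)=1/\|C(y)\|$. If at most half of
$C(y)$ is used, choose $\phi(y)$ uniformly among the unused admissible vertices of
$C(y)$. Otherwise choose it uniformly among all admissible vertices of $C(y)$.

Let $Z$ be the set of vertices mapped in this stage.

\medskip\noindent\textsc{Stage 3: the remaining vertices outside $B$.}
Go through the vertices of $V(H)\setminus(Z\cup B)$ in order. Let $y\in X_i$ be the
current one. Call $v\in V_i$ \emph{safe} if it is admissible and
$|N(v)\cap P(x)|\ge\frac\delta2|P(x)|$ for all $x\in N^+(y)$. Apply the first of
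the following rules that is possible.
\begin{enumerate}[label=(\roman*)]
\item If $y$ is not restricted and has no neighbour in $B^*$, map it to an unused
  safe vertex of $(V_i\setminus V_i^*)\cap\CN(N^-(y))$.
\item Map $y$ to a uniformly random unused safe vertex of $P(y)$.
\item Map $y$ to any safe vertex of $P(y)$.
\end{enumerate}

\begin{lem}\label{lem:run}
The algorithm never gets stuck. It produces a homomorphism from
$H-(B\setminus Z)$ to $G$ with $\phi(x)\in I(x)$ for every mapped~$x$. Moreover:
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $y\in Z$ we have $\phi(T(y))\subseteq C(y)$, and $\phi(y)$ is chosen from
  a set of size at least $|C(y)|/4$. Under \textup{(H1)}, $Z$ is empty.
\item Throughout Stage~3 and at its end, all pools of unmapped vertices have
  volume at least $\gamma^2$. In each step of Stage~3, the unsafe vertices have
  volume at most $\gamma^3$.
\end{enumerate}
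\end{lem}

\begin{proof}
In Stage~1, pools have volume at least $\sigma(\delta/2)^s=\gamma$
by~\eqref{eq:reserve}. By Lemma~\ref{lem:adm} and~\eqref{eq:typical}, the excluded
vertices have volume at most $\gamma^3/2+s\eps<\gamma$. So this stage can be
completed, and afterwards $\phi(T_\tau)\subseteq J_\tau\cap\CN(A_\tau)$ for
all~$\tau$.

The set of mapped vertices of $H$ is closed at all times. So when $y$ is mapped,
its mapped neighbours are exactly its predecessors. In Stage~2, each predecessor
$y'$ of $y$ has been mapped into $\CN(A(y'))$, and $T(y)\subseteq A(y')$. Hence
$\phi(T(y))\subseteq C(y)$, and in particular $q(y)$ is finite. By
Lemma~\ref{lem:adm}, at most a quarter of $C(y)$ is inadmissible. Under (H1) the
core is empty and no vertex is thin initially, so Stage~2 does nothing. This
proves~(a).

No unmapped vertex is thin when Stage~3 begins. As only safe vertices are chosen,
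pools keep volume at least $\gamma(\delta/2)^d\ge\gamma^2$. Under (H2) or (H3),
the current vertex $y$ lies outside $S$ and so has at most $D$ successors. Under
(H1), the pool of a successor $x$ is determined by $J(x)$ and by its mapped
predecessors, which form a subset of a fixed set of size at most~$D$. In all
cases the successors of $y$ have at most $a^22^D$ different pools. By
Lemma~\ref{lem:adm} and~\eqref{eq:typical}, the unsafe vertices have volume at
most $\gamma^3/2+a^22^D\eps\le\gamma^3$. This proves~(b) and shows that rule~(iii)
is always possible. The rules guarantee that $\phi$ is a homomorphism and
respects the sets $I(x)$.
\end{proof}

\subsection{Properties of every run}

The next three lemmas involve no probability. They refer to the map $\phi$ at the
end of an arbitrary run, when the supports of all tests have been mapped.

\begin{lem}\label{lem:moment}
For all $i$ we have $\sum_{x\in X_i}w(x)q(x)^2\le Mm$.
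\end{lem}

\begin{proof}
Let $x\in Z$. By Lemma~\ref{lem:run}(a), \eqref{eq:gain}, \eqref{eq:h0} and (A3),
\[
  q(x)^{2d}=h_x[\phi]\le K^s\prod_{y\in N^-(x)}\rho_{h_x}(y)
  \le K^s\Big(1+\sum_{y\in N^-(x)}\rho_{h_x}(y)\Big)^d .
\]
Hence $q(x)^2\le K^s\big(1+\sum_{y\in N^-(x)}\rho_{h_x}(y)\big)$. This also holds
for $x\notin Z$, as then $q(x)=1$.

Let $\Sigma m$ be the largest of the sums in the lemma, attained at $i$, and note
that $\Sigma\ge1$. Multiply the last inequality by $w(x)$ and sum over $x\in X_i$.
Using (A2) and $\sum_{x\in N^+(y)}w(x)\le2ad\,w(y)$, we obtain
\[
  \Sigma m\le K^s\Big(w(X_i)+2adK\sum_{j\sim i}\sum_{y\in X_j}w(y)q(y)\Big).
\]
By~\eqref{eq:weight} and the Cauchy--Schwarz inequality, each inner sum is at most
$\sqrt{2a\Sigma}\,m$. So
$\Sigma\le K^s\big(2a+2a^2dK\sqrt{2a\Sigma}\big)\le2d^2K^{s+1}\sqrt\Sigma$, that
is, $\Sigma\le M$.
\end{proof}

The following lemma is the key to the whole proof. The set $W$ in it may depend
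on the run.

\begin{lem}\label{lem:equi}
For every $j\in[r]$ and every $W\subseteq V_j$, all but at most $\zeta m$ members
$Q$ of $\cQ_j$ satisfy
\[
  \|W\cap\CN(Q)\|\ge\delta^s\|W\|-\zeta .
\]
If $\|W\|\ge\sigma$, the right-hand side is at least $2\gamma$.
\end{lem}

\begin{proof}
In this proof, implicit constants depend only on $a$ and $\delta$. A vertex
$z\in V(H)$ lies in at most
\[
  |N^+(z)|+\sum_{y\in N^+(z)}|N^+(y)|\le2(2ad)^2w(z)
\]
members of $\cQ_j$, and anchors have level~$1$. So Lemma~\ref{lem:moment} gives
\begin{equation}\label{eq:levels}
  \sum_{Q\in\cQ_j}\sum_{z\in Q}q(z)\le s|\cQ_j|+2(2ad)^2aMm=O(m).
\end{equation}
Let $f\in\cF_j$. Since $f\le1$ and $|\supp f|\le s$, it follows
from~\eqref{eq:gain} and~\eqref{eq:f0} that
\[
  f[\phi]\le f[\phi]^{1/s}\le(4s\eps)^{1/s}\Big(1+\sum_{z\in\supp f}\rho_f(z)\Big).
\]
Sum over $f$ and apply (A1) and then~\eqref{eq:levels}. This yields
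\[
  \sum_{f\in\cF_j}f[\phi]\le(4s\eps)^{1/s}
  \Big(|\cQ_j|^2+2K|\cQ_j|\sum_{Q\in\cQ_j}\sum_{z\in Q}q(z)\Big)=O(\eps^{1/s}m^2).
\]
By Lemma~\ref{lem:mult}, only $O(\xi m^2)$ pairs of members of $\cQ_j$ intersect.
As $\eps,\xi\ll\zeta$, we conclude that
\[
  \sum_{Q,Q'\in\cQ_j}|\langle g_Q,g_{Q'}\rangle|\le\zeta^4m^2 .
\]
Now let $g=\sum_Q\pm g_Q$, with the sign of $g_Q$ equal to that of
$\langle g_Q,\one_W\rangle$. By the Cauchy--Schwarz inequality,
\[
  \sum_{Q\in\cQ_j}|\langle g_Q,\one_W\rangle|=\langle g,\one_W\rangle
  \le\langle g,g\rangle^{1/2}\le\zeta^2m .
\]
So at most $\zeta m$ of the terms on the left exceed $\zeta$. The lemma follows,
because $\langle g_Q,\one_W\rangle=\|W\cap\CN(Q)\|-p_Q\|W\|$ and
$\delta^s\sigma=2^s\gamma$.
\end{proof}

\begin{lem}\label{lem:small}
The following hold for all $i$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|(Z\setminus S)\cap X_i|\le\sqrt\zeta\,m$, and hence $|Z\cap X_i|\le2\eta m$.
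\item At most $\gamma^3m$ vertices of $X_i$ are mapped into $V_i^*$.
\item Rule \textup{(iii)} is never applied.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We may assume (H2) or (H3). If $x$ is thin at some time in Stage~2, then
$\|J(x)\cap\CN(N^-(x))\|<\gamma$ at the end. Apply Lemma~\ref{lem:equi} with each of
the at most $a$ sets $J(x)$ of a class as~$W$. It shows that each class has at most
$a\zeta m$ such vertices. Every vertex of $Z\setminus S$ is joined to one of them by
an increasing path. This path avoids $S$, because $S$ is closed, so it has at most
$D$ vertices. Hence $|(Z\setminus S)\cap X_i|\le(ad)^Da\zeta m\le\sqrt\zeta\,m$.

(b) Let $W$ be the set of vertices of $V_i\setminus V_i^*$ that are unused at the
end. No buffer vertex is mapped outside the reserve, so
$|W|\ge b-|V_i^*|\ge m/(2d)$ and $\|W\|\ge\sigma$. By Lemma~\ref{lem:equi}, all but
$\zeta m$ vertices $y\in X_i$ satisfy $\|W\cap\CN(N^-(y))\|\ge2\gamma$. If such a
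$y$ is treated in Stage~3, then $W\cap\CN(N^-(y))$ contains a safe vertex by
Lemma~\ref{lem:run}(b). So rule~(i) applies unless $y$ is restricted or has a
neighbour in $B^*$. The number of vertices mapped into $V_i^*$ is therefore at most
\[
  |Z\cap X_i|+\zeta m+\alpha m+a^2\lceil\eta m\rceil\le\gamma^3m .
\]

(c) By (b) and Lemma~\ref{lem:run}(b), the unused safe vertices of $P(y)$ always
have volume at least $\gamma^2-2\gamma^3>0$.
\end{proof}

\subsection{Injectivity}

\begin{lem}\label{lem:inj}
With probability $1-o(1)$ as $m\to\infty$, the map $\phi$ is injective on
$V(H)\setminus(B\setminus Z)$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:small}(c), only Stage~2 can cause a collision. Stage~1 is
deterministic, so $C(y)$ is determined by $y$ and the images of its predecessors.
Thus the sets $C(y)$ belong to a fixed family of at most $n^{d+1}$ sets. For
$y\in Z\cap X_i$, Lemma~\ref{lem:moment} gives $|C(y)|=|V_i|/q(y)\ge\sqrt{m/M}$.

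Fix a set $U\subseteq V_i$ in this family with $|U|\ge\sqrt{m/M}$. Let $Y$ be the
number of steps of Stage~2 in which the chosen image lies in $U$. Let $\Lambda$ be
the sum, over these and all other steps of Stage~2, of the conditional
probability of this event. By Lemma~\ref{lem:run}(a), the Cauchy--Schwarz
inequality and Lemmas~\ref{lem:moment} and~\ref{lem:small}(a), in every run
\[
  \Lambda\le\sum_{y\in Z\cap X_i}\frac{4|U|}{|C(y)|}
  \le\frac{4|U|}m\sum_{y\in Z\cap X_i}q(y)\le4|U|\sqrt{2\eta M}\le\frac{|U|}8 .
\]
Lemma~\ref{lem:chernoff} gives $\PP[Y\ge|U|/2]\le e^{-|U|/8}$. Since $n\le arm$, a
union bound shows that with probability $1-o(1)$ none of these sets becomes half
used during Stage~2. In that case every vertex of $Z$ receives an unused image.
\end{proof}

\section{The spanning case}\label{sec:span}

It remains to embed $B_i'=(B\cap X_i)\setminus Z$ for each $i$. Say that $v\in V_i$
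\emph{suits} $x\in B_i'$ if $v\in\CN(N^-(x))$. Buffer vertices are unrestricted and
have no successors, so any unused vertex that suits $x$ is a valid image for~$x$.

\subsection{Every vertex suits many buffer vertices}

\begin{lem}\label{lem:cover}
With probability $1-o(1)$, for all $i$ every $v\in V_i$ suits at least
$\zeta^{1/4}m$ vertices of $B_i'$.
\end{lem}

\begin{proof}
Fix $v\in V_i$, and let $k\le a$ be the common degree of the vertices of $B_i^*$.
When $y\in V(H)$ is about to be mapped, let $\pi(y)$ be the conditional probability
that $\phi(y)\in N(v)$. Call an edge $xy$ with $x\in B_i^*$ and $y\in X_j$
\emph{good} if
\[
  y\notin Z\setminus S\qquad\text{and}\qquad
  \|N(v)\cap V_j^*\cap\CN(Q(y))\|\ge2\gamma .
\]
Here $ij\in E(R')$ because $x\in L$. So by~\eqref{eq:reserve} and
Lemma~\ref{lem:equi}, the second condition fails for at most $a\zeta m$ edges. By
Lemma~\ref{lem:small}(a) and (O4), the first fails for at most $aD\sqrt\zeta\,m$
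edges (under (H1), for none). In every run, therefore, at most $\zeta^{1/3}m$ edges
at $B_i^*$ are not good.

We claim that $\pi(y)\ge\gamma$ if $xy$ is good. As $x\in L$, the vertex $y$ is
unrestricted, so $J(y)=V_j^*$. If $y\in S$, then it is mapped in Stage~2 and
$C(y)=V_j^*\cap\CN(Q(y))$. If $y\notin Z$, then it is mapped by rule~(ii) and
$P(y)=V_j^*\cap\CN(Q(y))$. In both cases $\phi(y)$ is uniform on a subset of $V_j$
that contains all of $V_j^*\cap\CN(Q(y))$, except for used vertices and
inadmissible or unsafe ones. By Lemmas~\ref{lem:adm}, \ref{lem:run}(b)
and~\ref{lem:small}(b), these exceptions have volume at most $2\gamma^3$. Hence
$\pi(y)\ge2\gamma-2\gamma^3\ge\gamma$.

For $0\le l\le k$, let $n_l$ be the number of $x\in B_i^*$ whose first $l$
neighbours, in the order in which they are mapped, all land in $N(v)$. Let
$1\le l\le k$. When $y$ is about to be mapped, let $\nu_l(y)$ be the number of its
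neighbours in $B_i^*$ that have exactly $l-1$ mapped neighbours, all of them mapped
into $N(v)$. This number is determined by the past, and it is at most
$\xi m/\log m$ by assumption~(c) of Theorem~\ref{thm:full}. We have
\[
  n_{l-1}=\sum_y\nu_l(y)\qquad\text{and}\qquad
  n_l=\sum_y\nu_l(y)\one_{\phi(y)\in N(v)} .
\]
Apply Lemma~\ref{lem:chernoff} to the terms of the last sum, divided by
$\xi m/\log m$, with $u=(\zeta/\xi)\log m\ge2\log m$. With probability at least
$1-m^{-2}$,
\[
  n_l\ge\frac12\sum_y\nu_l(y)\pi(y)-\zeta m
  \ge\frac\gamma2\big(n_{l-1}-\zeta^{1/3}m\big)-\zeta m
  \ge\frac\gamma2\,n_{l-1}-\zeta^{1/3}m .
\]
With probability $1-o(1)$ this holds for all of the at most $a^2rm$ pairs $(v,l)$.
Since $n_0\ge\eta m$, we then have $n_k\ge(\gamma/2)^a\eta m-2\zeta^{1/3}m$. Finally,
$B\cap S=\emptyset$ by (O3), so at most $\sqrt\zeta\,m$ vertices of $B_i^*$ lie
in~$Z$. The lemma follows, as $\zeta\ll\eta$.
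\end{proof}

\subsection{Proof of Theorem~\ref{thm:full}}

Fix a run for which the conclusions of Lemmas~\ref{lem:inj} and~\ref{lem:cover}
hold. Let $U_i$ be the set of unused vertices of $V_i$. By injectivity,
$|U_i|=|B_i'|$. Let $F_i$ be the bipartite graph that joins $x\in B_i'$ to all
$v\in U_i$ that suit it. It is enough to find a perfect matching in each~$F_i$.

Every $v\in U_i$ has degree at least $\zeta^{1/4}m$ in $F_i$ by
Lemma~\ref{lem:cover}. Every $x\in B_i'$ is joined to all unused vertices of its
pool. By Lemmas~\ref{lem:run}(b) and~\ref{lem:small}(b), there are at least
$(\gamma^2-\gamma^3)m\ge\zeta^{1/4}m$ of these.

Suppose that some $A\subseteq B_i'$ violates Hall's condition, and let
$W=U_i\setminus N_{F_i}(A)$. Then $|A|\ge\zeta^{1/4}m$. Also $W$ is non-empty, and
its vertices have all their neighbours in $B_i'\setminus A$. So
$|W|>|B_i'\setminus A|\ge\zeta^{1/4}m$, which gives $\delta^s\|W\|>\zeta$. By
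Lemma~\ref{lem:equi}, all but $\zeta m$ vertices $x\in X_i$ satisfy
$W\cap\CN(N^-(x))\ne\emptyset$. This includes some $x\in A$, contradicting the
definition of~$W$. \qed

\subsection{Proofs of Theorems~\ref{thm:arr}, \ref{thm:deg}
and~\ref{thm:almost}}\label{sec:deduce}

For Theorem~\ref{thm:almost}, let $L$ be the set of isolated vertices, let $R'$ be
empty, and use (H3).

For Theorems~\ref{thm:arr} and~\ref{thm:deg}, apply Theorem~\ref{thm:full} with
$4a^3$ in place of $a$ and with $R'=R$. Let $L$ be the set of vertices of degree at
most $4a^3$. By~\eqref{eq:edges}, it has at least $m/2$ vertices in each class. The
second statement of Theorem~\ref{thm:arr} is now case (H1). It implies the first,
because a ball of radius two has at most $1+\Delta(H)^2$ vertices. For
Theorem~\ref{thm:deg}, cut an ordering of bandwidth at most $\xi m$ into intervals
of length $\lfloor\xi m\rfloor$, the last possibly shorter. These are zones as in
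(H2). \qed

\medskip
The argument still works if up to $m/4$ vertices per class have to be left out
of~$L$. In particular, both theorems remain true with image restrictions as in~(b)
of Theorem~\ref{thm:full}, provided that at most $m/4$ vertices per class are
restricted or have a restricted neighbour. Since $\sqrt n/\log n=o(\sqrt m)$, this
contains \cite[Theorem~4]{BKTW}.

\section{Optimality}\label{sec:opt}

\paragraph{Degeneracy alone is not enough.}
Like the construction in \cite[Section~5]{BKTW}, our host graph contains pairs of
vertex sets with complementary neighbourhoods.

\begin{proof}[Proof of Theorem~\ref{thm:false}]
Let $k=\lceil\eps^{-6}\rceil$ and $\theta=2^{-k}/(4k)$, and let $\Delta>4/\theta^2$ be
even. Let $N$ be a large multiple of $k2^k$. By Friedman's theorem~\cite{Fri} there
is a $\Delta$-regular graph $F$ on $N$ vertices whose non-trivial eigenvalues have
absolute value at most $2\sqrt\Delta$. This graph is connected. By the expander
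mixing lemma~\cite{AS}, any two sets of at least $\theta N$ vertices are joined by
an edge, since $\theta\Delta>2\sqrt\Delta$.

Let $H$ consist of two disjoint copies of the graph obtained from $F$ by
subdividing every edge once. Put $n=N+\Delta N/2$. Then $H$ is $2$-degenerate and
has maximum degree $\Delta$. Placing the two copies in opposite orientations shows
that $H$ is a spanning subgraph of $K_{n,n}$.

Split an $n$-set $V_1$ into equal parts $W_{j,c}$ with $j\in[k]$ and
$c\in\{0,1\}$. Split an $n$-set $V_2$ into equal parts $U_z$ with $z\in\{0,1\}^k$.
Join $W_{j,c}$ completely to $U_z$ whenever $z_j=c$. All degrees in the resulting
graph $G$ equal $n/2$. Let $\psi(u,v)$ be $1$ for edges and $-1$ for non-edges. If
$u,u'\in V_1$ have different indices $j$, then $\sum_v\psi(u,v)\psi(u',v)=0$. So for
$A\subseteq V_1$ and $A'\subseteq V_2$,
\[
  \Big(\sum_{u\in A,\,v\in A'}\psi(u,v)\Big)^2
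  \le n\sum_{v\in V_2}\Big(\sum_{u\in A}\psi(u,v)\Big)^2\le\frac{n^4}k .
\]
If $|A|,|A'|\ge\eps n$, the density of $(A,A')$ is therefore within
$1/(2\eps^2\sqrt k)\le\eps$ of $1/2$. Thus $(V_1,V_2)$ is
$(\eps,1/2)$-super-regular.

Suppose that $G$ contains $H$. Each component has all its subdividing vertices on
one side. As $\Delta N>n$, the two components use different sides for them.
Consider the component whose subdividing vertices lie in $V_2$. They cover all but
$N$ vertices of $V_2$, and the branch vertices of this component lie in $V_1$.

The sets $W_{j,0}$ and $W_{j,1}$ have no common neighbour, so no edge of $F$ has one
end in each of them. Hence for every $j$ there is $z_j$ such that $W_{j,z_j}$
contains fewer than $\theta N$ branch vertices. The neighbourhood of $U_z$ then
contains fewer than $k\theta N$ branch vertices. So $U_z$ contains fewer than
$k\theta N\Delta$ subdividing vertices. Using $\Delta N<2n$ and $\Delta\ge2^{k+2}$,
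we get
\[
  2^{-k}n=|U_z|<k\theta\Delta N+N<2^{-k-1}n+2^{-k-1}n ,
\]
a contradiction.
\end{proof}

\paragraph{The degree bounds.}
It is shown in \cite[Section~5]{BKTW} that for every $\eps>0$ there are arbitrarily
large $(\eps,1/2)$-super-regular pairs with sides of size $m$ that do not contain
some balanced spanning tree of maximum degree $\sqrt m+1$. So the bound
$\xi\sqrt m$ in Theorem~\ref{thm:arr} has the right order, and the condition on
balls of radius two cannot be dropped.

The logarithmic bounds are sharp by the domination argument of Koml\'os,
S\'ark\"ozy and Szemer\'edi~\cite{KSS01}. Fix $0<p<1$. There is $c>0$ such that,
with high probability, neither the random graph nor the balanced random bipartite
graph with $n$ vertices and edge probability $p$ has a dominating set of size
$c\log n$. Such a graph contains no spanning forest of at most $c\log n$ stars. With
stars of nearly equal size, there are such forests, with balanced bipartitions, in
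which the maximum degree, the bandwidth and all balls have size $O(n/\log n)$. So
the bounds $\xi m/\log m$ in Theorems~\ref{thm:arr} and~\ref{thm:deg} have the right
order. Taking $p$ close to $1$ shows the same for $\beta n/\log n$ in
Theorem~\ref{thm:bw}, whenever $\chi\ge2$ and $\gamma<1/\chi$. The bound $\xi m$ in
Theorem~\ref{thm:almost} clearly has the right order.

We have not optimised any constants. Also, (H1)--(H3) are only sufficient
conditions: we do not have a characterisation of the degenerate graphs for which
the Blow-up Lemma holds.

\section{Applications}\label{sec:app}

We deduce Theorem~\ref{thm:bw} from Theorem~\ref{thm:full} along the lines
of~\cite{BTW}, using two known partitioning lemmas. Let $K_k^\chi$ and $B_k^\chi$ be
the graphs on $[k]\times[\chi]$ in which $(i,j)$ and $(i',j')$ are adjacent if
$j\ne j'$ and, respectively, $i=i'$ or $|i-i'|\le1$. An integer partition
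$(m_{i,j})$ of $n$ indexed by $[k]\times[\chi]$ is \emph{equitable} if
$|m_{i,j}-m_{i,j'}|\le1$ for all $i,j,j'$.

\begin{lem}[{\cite[Lemma~6]{BST}, in the form of \cite[Lemma~7]{BTW}}]\label{lem:G}
For all $\chi$ and $\gamma>0$ there are $\delta,\eps_0>0$ such that for every
$0<\eps\le\eps_0$ there are $K_0$ and $\xi_0>0$ with the following property. Let $G$
have $n\ge K_0$ vertices and minimum degree at least $(1-1/\chi+\gamma)n$. Then
there are $k\le K_0$, a graph $R_0\supseteq B_k^\chi$ on $[k]\times[\chi]$ with
minimum degree at least $(1-1/\chi+\gamma/2)k\chi$, and an equitable partition
$(m_{i,j})$ of $n$ with $m_{i,j}=(1\pm\eps)n/(k\chi)$, such that the following
holds. For every partition $(n_{i,j})$ of $n$ with $|n_{i,j}-m_{i,j}|\le\xi_0n$,
there is a partition of $V(G)$ into clusters of sizes $n_{i,j}$ in which the edges
of $R_0$ give $(\eps,\delta)$-regular pairs and those of $K_k^\chi$ give
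$(\eps,\delta)$-super-regular pairs.
\end{lem}

\begin{lem}[{special case of \cite[Lemma~8]{BTW}}]\label{lem:H}
Let $\nu>0$ and $0<\beta\le\nu^2/(1200\chi)$, and let $H$ be a $\chi$-colourable
$n$-vertex graph of bandwidth at most $\beta n$. Let $R\supseteq B_k^\chi$ be a graph
on $[k]\times[\chi]$ in which every set $\{i\}\times[\chi]$ has a common neighbour.
Let $(m_{i,j})$ be an equitable partition of $n$ with all $m_{i,j}\ge12\beta n$.
Then there are a homomorphism $f\colon H\to R$ and a set $X\subseteq V(H)$ with the
following properties. Each class $f^{-1}(i,j)$ has $m_{i,j}\pm\nu n$ vertices, at
most $\nu n$ of which lie in~$X$. Every edge of $H$ with an end outside $X$ is
mapped to an edge of $K_k^\chi$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:bw}]
We may assume $\chi\ge2$. Take $\delta$ and $\eps_0$ from Lemma~\ref{lem:G}, and put
$a_1=\max\{a,\,3\chi+\chi\lceil2/\gamma\rceil\}$. Take $\eps$ and $\xi$ from
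Theorem~\ref{thm:full} for $4a_1^3$ and $\delta$. We may assume
$\eps\le\min\{\eps_0,1/4\}$. Take $K_0$ and $\xi_0$ from Lemma~\ref{lem:G}, and set
\[
  \nu=\min\Big\{\xi_0,\frac1{8K_0\chi}\Big\},\qquad
  \beta=\min\Big\{\frac{\nu^2}{1200\chi},\frac{\xi}{2K_0\chi}\Big\}.
\]

Given $G$, obtain $k$, $R_0$ and $(m_{i,j})$ from Lemma~\ref{lem:G}. Each set
$\{i\}\times[\chi]$ has at least $\gamma k/2$ common neighbours in $R_0$. So we can
greedily choose a common neighbour $s_i$ for each $i\in[k]$, with no vertex chosen
more than $\lceil2/\gamma\rceil$ times. Let $R\subseteq R_0$ consist of $B_k^\chi$ and
the edges from $s_i$ to $\{i\}\times[\chi]$ for all~$i$. Then $\Delta(R)\le a_1$.

Apply Lemma~\ref{lem:H} to $H$ and $R$, and then Lemma~\ref{lem:G} with
$n_{i,j}=|f^{-1}(i,j)|$. Put $m=\lceil n/(2k\chi)\rceil$. All $n_{i,j}$ lie between
$m$ and $3m$. We thus have an $(a_1,\eps,\delta,m)$-system with at most $K_0\chi$
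clusters that is super-regular on $R'=K_k^\chi$.

Restrict no vertex, and let $L$ be the set of vertices outside $X$ of degree at most
$4a_1^3$. By~\eqref{eq:edges}, each class contains at least $m/2-\nu n\ge m/4$
vertices of~$L$. All edges at $L$ are mapped to $R'$. Since $\beta n\le\xi m$, we have
$\Delta(H)\le\xi m/\log m$, and intervals of the bandwidth ordering form zones as in
(H2). For large $n$, Theorem~\ref{thm:full} embeds $H$ into~$G$.
\end{proof}

\end{document}
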